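\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbf{p}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The entropy threshold for digit frequencies]{The entropy threshold for digit frequencies of expansions in non-integer bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which digit frequencies are realised by the $\beta$-expansions of every interior point. For all but countably many $\beta$ below the generalised golden ratio, including all transcendental ones, we show that these are exactly the frequency vectors of entropy at least $\log\beta$. We also prove that Baker's critical base $\beta^*_{M,n}$, whose definition allows no exceptional bases, equals $1+(\log n+1)/n+O(n^{-1-c})$. Improved bounds on the local dimension of biased Bernoulli convolutions follow.
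\end{abstract}

\maketitle

\section{Introduction}

Fix $M\in\mathbb N$ and $\beta\in(1,M+1)$. A sequence $(a_i)\in\{0,\ldots,M\}^{\mathbb N}$ is a \emph{$\beta$-expansion} of $x$ if $x=\sum_{i\ge1}a_i\beta^{-i}$. The notion goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. The points having an expansion form the interval $I=[0,\frac M{\beta-1}]$, whose interior we denote by $I^\circ$. Baker \cite{BakG} showed that every $x\in I^\circ$ has a continuum of expansions when $\beta$ is smaller than the generalised golden ratio $\mathcal G(M)$, given by
$$\mathcal G(2k)=k+1,\qquad \mathcal G(2k+1)=\tfrac12\big(k+1+\sqrt{k^2+6k+5}\big).$$

Let $\Delta_M$ be the simplex of probability vectors $\p=(p_0,\ldots,p_M)$, and let $\Delta_{M,\epsilon}$ be the subset where $p_k\le1-\epsilon$ for all $k$. Let $\Delta_{M,\beta}(x)$ be the set of $\p$ such that $x$ has an expansion in which each digit $k$ has limiting frequency $p_k$. We study the vectors that belong to this set for every $x\in I^\circ$, and in particular the property
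\begin{equation}\label{property}
\Delta_{M,\frac1{n+1}}\subseteq\Delta_{M,\beta}(x)\quad\text{for all }x\in I^\circ.
\end{equation}
Let $\beta^*_{M,n}$ be the supremum of those $\beta^*$ for which \eqref{property} holds throughout $(1,\beta^*)$, and let $\beta_n$ be the root of $z^{n+1}-z^n-1$ in $(1,2)$. Our starting point is the following result.

\begin{theorem}[Baker {\cite[Theorems 1.2 and 1.6]{Baker}}]\label{old}
Property \eqref{property} holds for $\beta\in(1,\beta_n)$. Moreover, for large $n$,
$$1+\frac{\log n-\log\log n}n<\beta_n\le\beta^*_{M,n}\le1+\frac{\log(n+1)}{n+1}+O\Big(\frac{1+\log M}{n+1}\Big).$$
\end{theorem}

For $M=n=1$ the sharp value $\beta^*_{1,1}=1.80194\ldots$ is due to Baker and Kong \cite{BK}, following \cite{BakD}. Frequencies of greedy expansions are described in \cite{BCH}, and Li \cite{Li} studied frequencies available to almost every point. For unbounded digits, Dettmann \cite{Det} gave upper bounds and a conditional lower bound of entropy type for the least mean digit needed to represent every point. I know of no earlier result showing that an entropy bound is attained in any of these problems.

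\subsection{Statement of results}
Write $H(\p)=-\sum p_k\log p_k$. We say that $\beta$ has \emph{exact overlaps} if it is a root of a non-zero polynomial with coefficients in $\{-M,\ldots,M\}$. There are only countably many such bases.

\begin{theorem}\label{main}
Let $M\in\mathbb N$ and $\beta\in(1,\mathcal G(M))$. If $\beta$ has no exact overlaps, then
$$\{\p\in\Delta_M:H(\p)\ge\log\beta\}\subseteq\Delta_{M,\beta}(x)$$
for every $x\in I^\circ$, with equality for Lebesgue almost every $x$. If $\beta$ has exact overlaps, then the inclusion fails for almost every $x$.
\end{theorem}

The extreme points of $\Delta_{M,\frac1{n+1}}$ have two non-zero entries, $\frac n{n+1}$ and $\frac1{n+1}$. So the minimum of $H$ on this set is $\log B_n$, where
$$B_n:=(n+1)\,n^{-n/(n+1)}.$$

\begin{corollary}\label{cor}
If $\beta\in(1,\mathcal G(M))$ has no exact overlaps, then \eqref{property} holds if and only if $\beta\le B_n$.
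\end{corollary}

Note that $B_n\le\mathcal G(M)$ whenever $M\ge2$ or $n\ge5$. The table compares the two ranges, to three decimal places.
\begin{center}
\begin{tabular}{|c|cccccc|}\hline
$n$&1&2&3&5&10&100\\\hline
$\beta_n$&1.618&1.466&1.380&1.285&1.184&1.034\\
$B_n$&2&1.890&1.755&1.569&1.356&1.057\\\hline
\end{tabular}
\end{center}

Our second theorem covers every base, including those with exact overlaps.

\begin{theorem}\label{asymptotics}
There are absolute constants $c>0$ and $n_0$ such that
$$B_n-n^{-1-c}\le\beta^*_{M,n}\le B_n$$
for all $M\in\mathbb N$ and $n\ge n_0$. In particular, uniformly in $M$,
$$\beta^*_{M,n}=1+\frac{\log n+1}n+O(n^{-1-c}).$$
\end{theorem}

Thus both the $\log\log n$ and the $\log M$ in Theorem \ref{old} can be removed. We do not find $\beta^*_{M,n}$ exactly. It is not always $B_n$, as $\beta^*_{1,1}$ shows. Our $c$ is very small and our $n_0$ very large.

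The main tool is Proposition \ref{smoothing}, a smoothing theorem for Markov chains. It builds on the recent proofs of the exact overlaps conjecture by OpenAI \cite{OAI} and by Kittle and Kogler \cite{KK}. Two of its ideas appear there: a sum of many independent blocks has small entropy, and fluctuations from blocks of very different lengths can be accumulated at one scale. Those papers treat independent digits, whereas our digits must depend on the current point. (For dependent digits under exponential separation, see \cite{JR}.) Comparing nearby orbits until they separate also recalls the exponential drift of \cite{BQ}.

Section 2 collects preliminaries. Theorems \ref{main} and \ref{asymptotics} are proved in Sections 3 and 4, and Section 5 gives an application to Bernoulli convolutions.

\section{Preliminaries}

For a word $w=w_1\ldots w_\ell$ let $\pi(w)=\sum w_i\beta^{-i}$ be its value, let $f(w)=(f_k(w))\in\Delta_M$ be its vector of digit frequencies, and put $T_wx=\beta^\ell(x-\pi(w))$. We say that $w$ \emph{sends} $x$ to $T_wx$. A sequence is an expansion of $x$ if infinitely many of its prefixes send $x$ into $I$. We use the maximum norm on $\Delta_M$. Whenever words are chosen as a function of a point, we take the first admissible choice in a fixed order, so the function is Borel.

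A compact interval $J_0\subset I^\circ$ is a \emph{trap} if every point of $I^\circ$ is sent into its interior by some word, and every point of $J_0$ by some single digit.

\begin{lemma}\label{steer}
\begin{enumerate}
\item Traps exist. If $J_0$ is a trap and $K\subset I^\circ$ is compact, then for all large $\ell$ each point of $K$ is sent into the interior of $J_0$ by a word of length $\ell$.
\item If $\beta<2$ and $0\le k<M$, each point of $I^\circ$ is sent into $(\frac k{\beta-1},\frac{k+1}{\beta-1})$ by some word.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For small $\delta$ the interval $J_0=[\delta,\frac M{\beta-1}-\delta]$ has length greater than $1$, so $\beta J_0\subset\bigcup_{a=0}^M(a+J_0^\circ)$. Other points of $I^\circ$ enter $J_0$ under iteration of $T_0$ or $T_M$. The second claim follows by compactness.

(2) Compare \cite[Lemma 2.4]{Baker}. In the coordinate $y=(\beta-1)x$, the map $T_j$ is $y\mapsto j+\beta(y-j)$. Its iterates carry each point of $(j,j+1]$ into $(j+1,j+2)$, and each point of $[j-1,j)$ into $(j-2,j-1)$.
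\end{proof}

A convex set $\Gamma\subseteq\Delta_M$ is \emph{attainable} if there is a compact $K\subset I^\circ$ such that, for all $x\in I^\circ$ and $\epsilon>0$, there are arbitrarily long words $w$ with $T_wx\in K$ and $\operatorname{dist}(f(w),\Gamma)<\epsilon$. It suffices to check this for $x$ in a trap. A vector $\p$ is attainable if $\{\p\}$ is.

\begin{lemma}\label{attain}
\begin{enumerate}
\item The attainable vectors form a convex set, which is contained in $\Delta_{M,\beta}(x)$ for every $x\in I^\circ$.
\item Let $\beta<2$, and suppose that $\{f_1\le p_*\}$ is attainable for the alphabet $\{0,1\}$. Then, for every $M$, each vector with exactly two non-zero entries, both greater than $p_*$, is attainable.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a trap $J_0$. If $\Gamma$ is attainable, Lemma \ref{steer} and compactness give a finite set $\mathcal W_\epsilon$ of non-empty words, with frequencies within $\epsilon$ of $\Gamma$, such that each point of $J_0$ is sent into $J_0$ by one of them.

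(1) For convexity, use such sets for two vectors in turn, for suitable proportions of the length. To construct an expansion, send $x$ into $J_0$ and use words from $\mathcal W_1,\mathcal W_{1/2},\ldots$ in succession. Begin using $\mathcal W_{1/k}$ only when the length so far exceeds $k$ times the length of its longest word.

(2) By the symmetry $x\mapsto\frac1{\beta-1}-x$, the set $\{f_1\ge1-p_*\}$ is also attainable. Given $p\in(p_*,1-p_*)$, append a word with $f_1<p$ or with $f_1>p$, according as the current frequency exceeds $p$ or not. These words have bounded length, so $(1-p,p)$ is attainable. The digits $k_1<k_2$ act on $[\frac{k_1}{\beta-1},\frac{k_2}{\beta-1}]$ as $0,1$ act on $[0,\frac1{\beta-1}]$, and Lemma \ref{steer}(2) finishes the proof.
\end{proof}

Two words $w,w'$ of equal length $\ell$ are \emph{separated} if $\pi(wu)\ne\pi(w'u')$ for all finite words $u,u'$. This holds when $|\pi(w)-\pi(w')|>|I|\beta^{-\ell}$. Concatenating two pairwise separated families gives a pairwise separated family. Let $N_\ell(\p,\epsilon)$ be the largest number of pairwise separated words of length $\ell$ with $|f(w)-\p|<\epsilon$, and put
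$$H_\beta(\p)=\lim_{\epsilon\to0}\limsup_{\ell\to\infty}\frac1\ell\log N_\ell(\p,\epsilon).$$
Then $H_\beta\le H$. Without exact overlaps, distinct words are separated and $H_\beta=H$.

\begin{lemma}\label{necessary}
For almost every $x$ we have $\Delta_{M,\beta}(x)\subseteq\{H_\beta\ge\log\beta\}$.
\end{lemma}

\begin{proof}
We argue as in \cite[Section 4]{Baker}. If $H_\beta(\p)<\log\beta$, then $\sum_\ell N_\ell(\p,\epsilon)\beta^{-\ell}<\infty$ for some $\epsilon$. The points sent into $I$ by a word of length $\ell$ with $|f(w)-\p|<\epsilon$ are covered by $N_\ell(\p,\epsilon)$ intervals of length $3|I|\beta^{-\ell}$. By the Borel--Cantelli lemma, $\Delta_{M,\beta}(x)$ misses the open $\epsilon$-ball about $\p$ for almost every $x$. Countably many such balls cover $\{H_\beta<\log\beta\}$.
\end{proof}

Call $\beta$ \emph{branching} if every $x\in I^\circ$ is sent into $I^\circ$ by two separated words. In that case Lemma \ref{steer}, compactness and iteration give, for each trap $J_0$ and compact $K\subset I^\circ$, an $\eta>0$ such that for all large $\ell$
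\begin{equation}\label{many}
\begin{gathered}
\text{each $x\in K$ is sent into $J_0$ by at least $e^{\eta\ell}$}\\
\text{pairwise separated words of length $\ell$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{branch}
The base $\beta$ is branching if $\beta<\mathcal G(M)$ and $\beta$ has no exact overlaps. It is also branching if $\beta<2^{1/3}$ and $\beta$ is not a Salem number.
\end{lemma}

\begin{proof}
If an expansion of $x$ ends in neither $0^\infty$ nor $M^\infty$, its prefixes send $x$ into $I^\circ$. In the first case $x$ has uncountably many expansions by \cite{BakG}, hence two of this kind.

The second case is close to an argument of Akiyama and Komornik \cite{AK}. By Lemma \ref{steer}(2) and iteration of $T_1$, we may assume $x\in(0,1]$. As $\beta^3<2$, for each $s\in[0,x)$ we can fix a $0$--$1$ sequence $w_s$ supported on $3\mathbb N$, with infinitely many zeros and ones there, such that $\pi(w_s)=x-s$. Let $u,v$ be $0$--$1$ sequences supported on the residue classes $1$ and $2$ modulo $3$ respectively, with $s=\pi(u)+\pi(v)<x$. Then $u+v+w_s$ is an expansion of $x$ of the above kind.

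If $\beta$ is not an algebraic integer, distinct $0$--$1$ words are separated and we are done. Otherwise $\beta$ has a conjugate $\gamma\ne\beta$ with $|\gamma|>1$, since the least Pisot number is $1.3247\ldots$ \cite{Siegel}. Write $\pi_\gamma$ for values in base $\gamma$. If two of our expansions have different $\pi_\gamma$, their long prefixes are separated, and again we are done. If not, then $\pi_\gamma(u)+\pi_\gamma(v)=G(\pi(u)+\pi(v))$ for some bounded function $G$. Every small $s\geq0$ is both a value $\pi(u)$ and a value $\pi(v)$. So $G$ is additive near $0$, and hence linear there. Taking a single non-zero digit at two large consecutive positions gives $\gamma=\beta$, a contradiction.
\end{proof}

We use entropy at a scale as in \cite{Var}. Let $U$ be a real random variable with finitely many values, and let $\theta$ be independent and uniform on $[0,1]$. For $j\in\mathbb Z$ put
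$$H(U;j)=H(\lfloor2^jU+\theta\rfloor\mid\theta),\qquad e_j(U)=H(U;j+1)-H(U;j).$$
Thus $U$ lies in a cell of a randomly shifted grid of mesh $2^{-j}$, and $e_j(U)$ is the conditional entropy of the half of that cell containing $U$. So $e_j$ takes values in $[0,\log2]$, is translation invariant, and is concave in the law of $U$. Also $\sum_{j\in\mathbb Z}e_j(U)=H(U)$.

Let $U^{(j)}$ be a conditionally independent copy of $U$, given $\theta$ and the cell. The pair $(U,U^{(j)})$ is exchangeable and $|U-U^{(j)}|\le2^{-j}$. Put
$$m_j(U,\epsilon)=\PP\big(|U-U^{(j)}|>\epsilon2^{-j}\big).$$
Let $\varphi(t)=H(t,1-t)$ for $t\le\frac12$ and $\varphi(t)=\log2$ for $t\ge\frac12$. Then
\begin{equation}\label{pair}
e_j(U)\le\varphi\big(m_j(U,\epsilon)+2\epsilon\big).
\end{equation}
Indeed, if $q$ is the smaller conditional probability of the two halves, then $e_j(U)=\E\varphi(q)\le\varphi(\E[2q(1-q)])$. The last expectation is the probability that $U$ and $U^{(j)}$ lie in different halves. In that event, either they differ by more than $\epsilon2^{-j}$, or $U$ is within $\epsilon2^{-j}$ of the midpoint of its cell. Since $\varphi(t)\le2\sqrt t$, we deduce that
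\begin{equation}\label{pair2}
e_j(U)\ge\alpha\quad\Longrightarrow\quad m_j(U,\alpha^2/16)\ge\alpha^2/8.
\end{equation}

\section{Proof of Theorem \ref{main}}

Fix $b\ge2$ and a finite set $\Xi\subset\mathbb R$, and let $\Xi_n=\{\sum_{i=0}^{n-1}\xi_ib^i:\xi_i\in\Xi\}$. We first show that a single set of $O(n)$ scales carries nearly all the entropy of every law on $\Xi_n$.

\begin{lemma}\label{scales}
For each $\eta>0$ there is $C$ with the following property. For every $n$ there is a set $\Lambda$ of at most $Cn$ integers such that $\sum_{j\notin\Lambda}e_j(U)\le\eta n$ for all $\Xi_n$-valued random variables $U$.
\end{lemma}

\begin{proof}
For $\alpha\in(0,\frac12)$ let $E(U,\alpha)=\{j:e_j(U)\ge\alpha\}$. We claim that for $\Xi_n$-valued $U_1,\ldots,U_m$,
\begin{equation}\label{union}
\#\bigcup_{i\le m}E(U_i,\alpha)\le C_0\,n\log(1/\alpha)\log(m/\alpha),
\end{equation}
where $C_0$ depends only on $\#\Xi$. Let $W$ be the sum of $k=\lceil8/\alpha^2\rceil$ copies of each $U_i$, all independent. A sum of $km$ elements of $\Xi$ has at most $(km+1)^{\#\Xi}$ possible values, so $H(W)\le n\,\#\Xi\,\log(km+1)$.

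Let $j\in E(U_i,\alpha)$. Realise each copy of $U_i$ as a fair choice from an independent copy of $(U_i,U_i^{(j)})$. By \eqref{pair2}, with probability at least $\frac12$ one of these pairs is at a distance $d\in(2^{-j}\alpha^2/16,2^{-j}]$. Condition on everything except the choice from the first such pair. Then $W$ is uniform on two points at distance $d$, and has entropy $\min\{1,2^ld\}\log2$ at scale $l$. With $s=\lceil\log_2(16/\alpha^2)\rceil$, concavity gives $\sum_{l=j-1}^{j+s-1}e_l(W)\ge\frac14\log2$. Summing over all $j$ in the union proves \eqref{union}.

By \eqref{union} with $m=1$, we can fix $\alpha$, independently of $n$ and $U$, such that
$$\sum_{j\notin E(U,\alpha)}e_j(U)\le\sum_{l\ge0}2^{-l}\alpha\,\#E(U,2^{-l-1}\alpha)\le\eta n/2.$$
Choose $U_1,U_2,\ldots$ for as long as possible so that each $E(U_i,\alpha)$ has at least $\eta n/2$ elements outside the earlier sets. By \eqref{union} this stops after a number of steps bounded independently of $n$. Take $\Lambda=\bigcup_iE(U_i,\alpha)$.
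\end{proof}

Let $\kappa>0$. By a \emph{chain} we mean a process with $Y_0$ constant and
$$Z_t=Y_t+V_t,\qquad Y_{t+1}=bY_t+\xi_t,$$
where $V_t$ is uniform on $[0,\kappa/b]$ and independent of the past, and the law of $\xi_t\in\Xi$, given $V_t$ and the past, is a Borel function of $(t,Z_t)$. Then $(Y_t)$ is a Markov chain. Its laws for $\xi_t$ from two states $y,y'\in\mathbb R$ differ by at most $b|y-y'|/\kappa$ in total variation. Write $D_\sigma(Z)$ for the total variation distance from the law of $Z$ to the set of mixtures of Gaussian laws of variance $\sigma^2$.

\begin{proposition}\label{smoothing}
Suppose there are $\eta,C_1>0$ such that, for all $s,n$ and all $y$ with $\PP(Y_s=y)>0$, the variable $U=Y_{s+n}$ conditioned on $Y_s=y$ satisfies
\begin{equation}\label{surplus}
H(U)-H(U;0)\ge\eta n-C_1.
\end{equation}
Then for every $\sigma>0$,
$$\limsup_{N\to\infty}\frac1N\sum_{t<N}D_\sigma(Z_t)\le\frac{4\sigma}\kappa.$$
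\end{proposition}

\begin{proof}
We resample the chain in many disjoint time windows before $t$, so that each window moves $Y_t$ by a small symmetric amount.
\smallskip

\noindent\textbf{Step 1. One window.}
There is $c\in(0,1)$ such that, for every $A\geq0$, there are $n$ and a finite non-empty set $\Lambda$ of integers $j\geq A$ with
\begin{equation}\label{hit}
\frac1{\#\Lambda}\sum_{j\in\Lambda}m_j(U,c)\ge c
\end{equation}
for all the $n$-step variables $U$ in \eqref{surplus}. To see this, apply Lemma \ref{scales} with $\eta/4$ and discard the scales below $A$. Each $U$ is a translate of a $\Xi_n$-valued variable, so for large $n$ we have $\sum_{j\in\Lambda}e_j(U)\ge\eta n/2$, while $\#\Lambda\le Cn$. Hence $e_j(U)\ge\alpha:=\eta/(4C)$ for a proportion at least $\alpha$ of $j\in\Lambda$. By \eqref{pair2} we may take $c=\alpha^3/16$.
\smallskip

\noindent\textbf{Step 2. Levels and groups.}
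Fix $\rho\in(0,1)$ and $\delta\in(0,\sigma)$, and choose $m$ with $(1-c/2)^m\le\rho^2/2$. Let $\tau(j)$ be the integer with $2^{-j}b^{\tau(j)}\in(1/b,1]$. A \emph{level} is a pair $(n_k,\Lambda_k)$ satisfying \eqref{hit}. Put $A_k=n_k+\max_{\Lambda_k}\tau$, $A_0=0$ and $R_0=1$. We arrange the levels in $m$ consecutive groups. For $i=1,\ldots,m$ choose in turn:
\begin{itemize}
\item an integer $L_i\ge4R_{i-1}/c$ with $b^{-L_i}\le\delta$;
\item an integer $K_i\ge64m^3/\rho$ with $\frac{K_i}{4m}(\frac c2b^{-2L_i-1})^2\ge\sigma^2$;
\item the $K_i$ levels of group $i$, each with $\min_{\Lambda_k}\tau\ge2L_i+A_{k-1}$;
\item a multiple $R_i$ of $R_{i-1}$ with $R_i\ge4A_k/c$ for all levels chosen so far.
\end{itemize}
Let $\mu_k(s,j)$ be $m_j(\cdot,c)$ evaluated at the conditional law of $Y_{s+n_k}$ given $Y_s$. It is a function of $Y_s$. For large $t$, let $g_i(t)\in[0,1]$ be the average of
$$\mu_k(t+l-\tau(j)-n_k,\,j),$$
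taken over $j\in\Lambda_k$ and integers $l\in(L_i,2L_i]$, and then over $k$ in group $i$.

Along every path of the chain, $|g_i(t+1)-g_i(t)|\le1/L_i$. By \eqref{hit}, the mean of $g_i$ over any interval of $R_i$ times is at least $c-\max_k A_k/R_i\ge3c/4$, the maximum being over group $i$. It follows by induction that $\prod_{i'\le i}(1-g_{i'})$ has mean at most $(1-c/2)^i$ over such an interval: split it into intervals of length $R_{i-1}$, on each of which $g_i$ varies by at most $c/4$. By Markov's inequality, for $t$ outside a set of upper density at most $\rho$, we have $\prod_{i\le m}(1-g_i(t))\le\frac12$ with probability at least $1-\rho$. For these $t$,
\begin{equation}\label{goodtime}
\PP\big(\max_ig_i(t)\ge1/(2m)\big)\ge1-\rho.
\end{equation}

\noindent\textbf{Step 3. Accumulating variance.}
Fix a large $t$ satisfying \eqref{goodtime}. For each level $k$, in group $i$ say, choose $j_k\in\Lambda_k$ and $l_k\in(L_i,2L_i]$ uniformly. All these choices are independent of each other and of the chain. The \emph{window} of level $k$ consists of the $n_k$ steps ending at $t_k=t+l_k-\tau(j_k)$. It lies in $(t-A_k,t-A_{k-1}]$, so the windows are disjoint.

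Put $U_k=Y_{t_k}$. Using fresh randomness, draw its partner $U_k^{(j_k)}$ with respect to the conditional law given $Y_{t_k-n_k}$, and set
$$d_k=\tfrac12b^{t-t_k}\big(U_k^{(j_k)}-U_k\big).$$
Then $|d_k|\le\delta$. Call $k$ a \emph{hit} if $|U_k^{(j_k)}-U_k|>c2^{-j_k}$, in which case $|d_k|\ge\frac c2b^{-2L_i-1}$.

Given the windows, the variables $1_{\{k\text{ is a hit}\}}-\mu_k(t_k-n_k,j_k)$ are martingale differences in order of time. Given the path of the chain, the variables $\mu_k(t_k-n_k,j_k)$ are independent, and their sum over group $i$ has mean $K_ig_i(t)$. So the number of hits in group $i$ differs from $K_ig_i(t)$ by a variable with second moment at most $4K_i$. By Chebyshev's inequality and \eqref{goodtime}, with probability at least $1-2\rho$ some group $i$ has at least $K_i/(4m)$ hits. On this event $\sum d_k^2\ge\sigma^2$.

Now pass through the windows in order of time, and reset $d_k$ to $0$ once the sum of the earlier squares has reached $\sigma^2$. Then $\sum d_k^2\le\sigma^2+\delta^2$ always, and $\sum d_k^2\ge\sigma^2$ with probability at least $1-2\rho$.
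\smallskip

\noindent\textbf{Step 4. Resampling.}
Let $\epsilon_k\in\{0,1\}$ be independent fair coins, and put
$$S_s=\sum_{t_k\le s}2\epsilon_kd_k,\qquad \widehat Y_s=Y_s+b^{s-t}S_s.$$
Condition on the choice of all $j_k,l_k$. By exchangeability, $d_k$ is symmetric given everything before its window. Hence $\E S_s^2\le2(\sigma^2+\delta^2)$ and $\E|S_s|\le2\sigma$.

Partition $(0,t]$ into windows and single steps. On each part $(s,s']$, the increment $\widehat Y_{s'}-b^{s'-s}\widehat Y_s$ has, given the past, the law of the increment of the chain from the state $Y_s$. This again uses exchangeability. By coupling step by step, that law differs in total variation from the law of the increment from $\widehat Y_s$ by at most $\kappa^{-1}|S_s|\sum_{s<u\le s'}b^{u-t}$. For a Borel set $F$, let $\psi_s(y)$ be the probability that the chain started from $y$ at time $s$ is in $F$ at time $t$. Telescoping $\E\psi_s(\widehat Y_s)$ over the parts gives
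$$|\PP(\widehat Y_t\in F)-\PP(Y_t\in F)|\le\frac{2\sigma}\kappa\sum_{u\le t}b^{u-t}\le\frac{4\sigma}\kappa.$$

Finally, $\widehat Y_t=(Y_t+\sum d_k)+\sum(2\epsilon_k-1)d_k$. Condition on everything but the coins and $V_t$. When $\sum d_k^2\ge\sigma^2$, the central limit theorem shows that the last sum is within $o(1)$ of $N(0,\sigma^2)$ in $L^1$-Wasserstein distance, uniformly as $\delta\to0$. Adding $V_t$ turns this into a total variation bound, at the cost of the fixed factor $b/\kappa$. Thus $D_\sigma(Z_t)\le4\sigma/\kappa+2\rho+o(1)$. Let $\rho,\delta\to0$.
\end{proof}

We use this proposition twice. Let $J_0$ be a trap and let $J=J_0+[-\kappa,\kappa]\subset I^\circ$. A convex set $\Gamma$ is \emph{almost attainable} on $J$ if, for every $\lambda>0$, there are arbitrarily large $\ell$ such that each $x\in J$ outside a set of measure at most $\lambda$ is sent into $J$ by a word $w$ of length $\ell$ with $\operatorname{dist}(f(w),\Gamma)\le\lambda$.

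\begin{proposition}\label{all}
If $\beta$ is branching and $\Gamma$ is almost attainable on $J$, then $\Gamma$ is attainable.
\end{proposition}

\begin{proof}
By \eqref{many}, there is $r$ such that each point of $J$ is sent into $J_0$ by two separated words of length $r$. Given $\lambda$, take $\ell\ge r/\lambda$ large as in the definition, with exceptional set $E$, and put $b=\beta^{\ell+r}$.

Start from any $Y_0=x\in J_0$. Given $Z_t\in J$, choose a word $u$ of length $\ell$ sending $Z_t$ into $J$, with $\operatorname{dist}(f(u),\Gamma)\le\lambda$ if $Z_t\notin E$. Then choose $v$ by a fair coin from two separated words of length $r$ sending $T_uZ_t$ into $J_0$. Put $Y_{t+1}=T_{uv}Y_t$. Since $Y_{t+1}=T_{uv}Z_t-bV_t$, both $Y_{t+1}$ and $Z_{t+1}$ lie in $J$. This defines a chain, with $\xi_t=-b\pi(uv)$.

At each step at most one outcome of the coin is compatible with a prescribed later state. So the variables $U$ in \eqref{surplus} have atoms of mass at most $2^{-n}$. They take values in $J$, so $H(U;0)$ is bounded and \eqref{surplus} holds. Now $\PP(Z_t\in E)\le D_\sigma(Z_t)+\lambda/\sigma$. By Proposition \ref{smoothing} with $\sigma=\sqrt\lambda$, for all large $N$ some path has $Z_t\in E$ for only $O_\kappa(\sqrt\lambda N)$ times $t<N$. Its word sends $x$ into $J$ and has frequency within $O_\kappa(\sqrt\lambda)$ of $\Gamma$.
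\end{proof}

\begin{proposition}\label{most}
Suppose that $\beta$ is branching and $J^+:=J_0+[-4\kappa,4\kappa]\subset I^\circ$. If $H_\beta(\p)\ge\log\beta$, then $\{\p\}$ is almost attainable on $J$.
\end{proposition}

\begin{proof}
We build a random word, block by block, whose value stays close to a uniformly distributed point of $J$.
\smallskip

\noindent\textbf{Step 1. Parameters.}
Fix a small $\lambda>0$. Put $\sigma=\lambda\kappa$ and $\delta=\lambda\sigma$, and choose $r$ with $|I|\beta^{-r}\le\lambda\delta$. Take $\eta$ from \eqref{many} with $K=J^+$. Applying \eqref{many} at points spaced $3|I|\beta^{-m}$ apart gives at least a constant times $(\beta e^\eta)^m$ pairwise separated words of length $m$. For arbitrarily large $\ell_1$ we have $N_{\ell_1}(\p,\lambda/2)\ge(\beta e^{-\lambda\eta/8})^{\ell_1}$. Concatenate the two families, with $m=\lfloor\lambda\ell_1/2\rfloor$. For arbitrarily large $\ell\geq r/\lambda$ we obtain a pairwise separated family $\mathcal U$ of words of length $\ell-r$, with frequencies within $\lambda$ of $\p$, such that $\#\mathcal U\ge4b$, where $b=\beta^\ell$.
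\smallskip

\noindent\textbf{Step 2. The chain.}
We define words $w_1,w_2,\ldots$ of length $\ell$ so that $Y_t=b^t\pi(w_1\ldots w_t)$ is a chain with the following property:
\begin{equation}\label{invariant}
\text{$Y_t$ can be coupled with a uniform point $X_t\in b^tJ$ so that $X_t-Y_t\in J$.}
\end{equation}
This holds for $Y_0=0$. Suppose it holds at time $t$. Partition $\mathbb R$ into cells of a common length in $[\delta/2,\delta]$ so that $b^tJ$ is a union of cells. Let $A$ and $B$ be the cells containing $Z_t$ and $X_t$. Then $B-A\subset J^+$. Of the coupling we retain only the joint law of $(A,B)$.

Write $B=A+s_0$, and choose a word $v$ of length $r$ sending $s_0$ into $I$. Let $u\in\mathcal U$ be uniform and independent. Fix $z_0\in J_0$ and put $s=\pi(vu)+z_0/b$. Both $s$ and $s_0$ lie in $\pi(v)+\beta^{-r}I$, so $|s-s_0|\le\lambda\delta$. Given $(A,B,u)$, draw $Z$ from the conditional density $g_A$ of $Z_t$ on $A$, and declare \emph{success} with probability
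$$(1-\lambda)\min\Big\{1,\frac{1_B(Z+s)}{|B|\,g_A(Z)}\Big\}.$$
On success put $X=Z+s$ and $w=vu$. On failure draw $X$, independently of $Z$, from the law that makes $X$ uniform on $B$ given $(A,B,u)$. Failure has probability at least $\lambda$, so this law has density at most $2/(\lambda\delta)$. Then choose $w$ uniformly from a family given by \eqref{many} for the point $X-Z$.

In both cases $T_w(X-Z)\in J_0$. Also $Z$ and $X$ have the laws of $Z_t$ and $X_t$. Define the law of $w_{t+1}$ given $Z_t$ to be that of $w$ given $Z$. Identifying $(Z,w)$ with $(Z_t,w_{t+1})$, we get
$$bX-Y_{t+1}=T_w(X-Z)+bV_t\in J.$$
This is \eqref{invariant} at time $t+1$.
\smallskip

\noindent\textbf{Step 3. The entropy condition.}
Fix the current state and a later state. No two of the next words compatible with both are separated. So their values lie in an interval of length $|I|/b$, and for given $v$ at most one of them has the form $vu$. Given $(Z,A,B)$, the word $u$ is still uniform. Therefore $w$ is compatible with probability at most
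$$\frac1{\#\mathcal U}+\frac{2|I|}b\cdot\frac2{\lambda\delta}\cdot e^{-\eta\ell}\le\frac1{2b},$$
provided $\ell$ is large. Thus $H(U)\ge n\log(2b)$ in \eqref{surplus}, whereas $H(U;0)\le\log(|I|b^n+2)$. So Proposition \ref{smoothing} applies.
\smallskip

\noindent\textbf{Step 4. Failures are rare.}
Given $(A,B,u)$, the probability of failure is at most $3\lambda$ plus the total variation distance between $g_A$ and the uniform law on $A$. The mean of this distance is the distance between the law of $Z_t$ and its average over cells, which is at most $2D_\sigma(Z_t)+\delta/\sigma$. So for large $N$, the expected proportion of $w_1,\ldots,w_N$ not ending in a word of $\mathcal U$ is at most $13\lambda$. Hence $f(w_1\ldots w_N)=\p+O(\sqrt\lambda)$ with probability $1-O(\sqrt\lambda)$. By \eqref{invariant}, this word sends the uniform point $b^{-N}X_N\in J$ into $J$. As $\lambda$ was arbitrary, the proof is complete.
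\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{all} and \ref{most} and Lemmas \ref{attain} and \ref{necessary}, every branching $\beta$ satisfies $\{H_\beta\ge\log\beta\}\subseteq\Delta_{M,\beta}(x)$ for all $x\in I^\circ$, with equality almost everywhere. If $\beta<\mathcal G(M)$ has no exact overlaps, then it is branching and $H_\beta=H$.

If $\beta$ has exact overlaps, there are distinct words $u,v$ of equal length and value. Then $uv$ and $vu$ have the same value and frequency. Say $uv$ is lexicographically the larger. The least word of any given length, value and frequency avoids $uv$. Take $\p$ with positive entries and $H(\p)=\log\beta$. For independent digits with law $\p$, avoiding $uv$ has exponentially small probability, while each word of length $\ell$ with $|f(w)-\p|<\epsilon$ has probability at least $e^{-\ell(H(\p)+O(\epsilon))}$. So $H_\beta(\p)<\log\beta$, and Lemma \ref{necessary} applies.
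\end{proof}

\section{Proof of Theorem \ref{asymptotics}}

The theorem reduces to the following statement about two digits.

\begin{proposition}\label{sparse}
Let $M=1$. If $h=\log\beta$ is sufficiently small, then $\{f_1\le p_*\}$ is attainable for some $p_*<\frac12$ with $\varphi(p_*)\le h+h^{1+10^{-5}}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{asymptotics}]
The upper bound follows from Lemma \ref{necessary} and $H_\beta\le H$. Put $h_n=\log B_n=\varphi(\frac1{n+1})$. If $n$ is large and $\log\beta\le h_n-h_n^{1+10^{-5}}$, then $p_*<\frac1{n+1}$. By Lemma \ref{attain} the extreme points of $\Delta_{M,\frac1{n+1}}$ are attainable, and so \eqref{property} holds. Since $B_n=1+\frac{\log n+1}n+O(\frac{\log^2n}{n^2})$, we may take $c=10^{-6}$.
\end{proof}

For the rest of this section $M=1$ and $h$ is small. Implied constants are absolute unless stated otherwise. Put
$$S=1/h,\qquad\vartheta=S^{-1/10000},\qquad r=\lfloor\sqrt S\rfloor,$$
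and define $p<\frac12$ by $\varphi(p)=(1+2\vartheta)h$. Then $p\asymp h/\log S$. Let $(a_i)$ be independent digits, with $a_i=0$ if $r\mid i$ and $\PP(a_i=1)=p$ otherwise. The multiples of $r$ are reserved for later corrections.

We first show that algebraic relations destroy very little of the entropy of such sparse digits. For other bounds on entropy in terms of Mahler measure, see \cite{BV2}.

\begin{lemma}\label{decode}
Let $\mathcal Z$ be a finite non-empty subset of $\{0<|z|<1\}$, closed under complex conjugation, such that $Q:=(1-\prod_{z\in\mathcal Z}|z|^2)^{-1}\le p^{-1/40}$. Then the entropy of $(a_1,\ldots,a_n)$, given the sums $\sum_{i\le n}a_iz^i$ for all $z\in\mathcal Z$, is at most $np^{1.1}$.
\end{lemma}

\begin{proof}
Let $B$ be the Blaschke product with simple zeros at $\mathcal Z$ and $B(0)>0$. Define real numbers $c_i$ by $\sum_{i\ge0}c_iz^i=Q(1-B(0)B(z))$. Then $c_0=1$ and $\sum c_i^2=Q$. In the Hardy space $H^2$, this function is orthogonal to every polynomial vanishing on $\mathcal Z$.

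At most $4Q$ indices have $|c_i|\ge\frac12$. So with $g=1/(8Q)$, some interval $(u,u+g)\subset[\frac12,1]$ contains no $|c_i|$. Let $j$ be the last index with $|c_j|\ge u+g$. Then $|c_i|\le u$ for $i>j$. The given sums and $a_1,\ldots,a_{t-1}$ determine the polynomial $z^j\sum_{i=0}^{n-t}a_{t+i}z^i$ on $\mathcal Z$. By orthogonality they determine
$$c_ja_t+E,\qquad\text{where }E=\sum_{i=1}^{n-t}c_{j+i}(a_{t+i}-\E a_{t+i}).$$
Guess that $a_t=1$ exactly when $|c_ja_t+E|\ge u+g/2$.

An error with $a_t=1$ requires $|E|>g/2$, so it has probability $O(p^2Q^3)$. An error with $a_t=0$ requires $|E|\ge u+g/2$. Call a coefficient in $E$ \emph{large} if its modulus exceeds $p^{1/6}$. There are at most $Qp^{-1/3}$ of these. Except with probability $p^{4/3}Q^2$, at most one of their digits is $1$, and then they contribute at most $u+p^{5/6}Q\le u+g/4$ to $|E|$. The remaining part of $E$ has fourth moment at most $p^{4/3}Q+3p^2Q^2$, so its modulus reaches $g/4$ with probability $O(p^{4/3}Q^5)$. The total error probability is $O(p^{1.2})$. Fano's inequality and the chain rule finish the proof.
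\end{proof}

\begin{lemma}\label{finite}
Suppose that $r\mid n$, $n\ge S^3$ and $\log n\le\vartheta^{-45}$. Then $U=\sum_{i\le n}a_i\beta^{n-i}$ satisfies
$$\sum_{\vartheta hn/2\le j\le nS}e_j(U)\ge\vartheta hn.$$
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of non-zero polynomials $P$ of degree less than $n$, with coefficients in $\{0,\pm1\}$, such that $|P(\beta)|\le n^{-10n}$. Suppose $\mathcal P\ne\emptyset$. As in Breuillard and Varj\'u \cite{BV}, we find a common root.

The monic greatest common divisor $D$ of $\mathcal P$ has roots of modulus at most $2$, and so coefficients of modulus at most $3^n$. Write $D=\sum Q_iP_i$ with $P_i\in\mathcal P$, and reduce $Q_i$ modulo $P_1$ for $i\ge2$, adjusting $Q_1$. This shows that $D$ is in the span of the polynomials $z^kP$ with $P\in\mathcal P$ and $k<n$. Choose a basis from among them; it has at most $2n$ elements. Cramer's rule gives
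$$|D(\beta)|\le2n\,(2n)!\,3^n\beta^nn^{-10n}<n^{-n}\le(\beta-1)^n.$$
So $D$ has a root $\gamma$ with $|\gamma|>1$.

By Dobrowolski's theorem \cite{Dob}, a non-zero algebraic integer of degree at most $n$ that is not a root of unity has Mahler measure at least $1+c_0(\log n)^{-3}$, with $c_0>0$ absolute. Let $\mathcal Z$ consist of the reciprocals of the conjugates of $\gamma$ of modulus greater than $1$. Then $Q=O(\vartheta^{-135})\le p^{-1/40}$, so Lemma \ref{decode} applies. A cell of length at most $n^{-10n}$ containing $U$ determines the sums in that lemma. Hence
$$H(U;\lfloor nS\rfloor)\ge n(1-1/r)\varphi(p)-np^{1.1}\ge(1+1.9\vartheta)hn.$$
This also holds when $\mathcal P=\emptyset$, since the cell then determines the word. Finally, $H(U;0)\le hn+2\log S$, and the scales $0\le j<\vartheta hn/2$ contribute at most $\vartheta hn/2$.
\end{proof}

Now set finitely many initial digits $a_i$ to zero, so that $\Pi=\sum a_i\beta^{-i}$ always lies in $[0,1)$. Let $\nu$ be the law of $\Pi$. The next lemma is a quantitative form of Proposition \ref{smoothing} for these independent digits.

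\begin{lemma}\label{flat}
For all large $i$ we have $\sum_R|\nu(R^-)-\nu(R^+)|\le\vartheta^6$, where $R$ runs over the dyadic intervals of length $2^{-i}$ and $R^\pm$ are the halves of $R$.
\end{lemma}

\begin{proof}
Put $V=\vartheta^{-42}$ and $\rho=2^{-i}V^{-1/4}$, and write $\rho=\beta^{-t_0}$. Let $n$ and $U$ be as in Lemma \ref{finite}, and let $j$ run over the range given there. By \eqref{pair},
$$e_j(U)\le5\log S\,\big(m_j(U,S^{-4})+2S^{-4}\big).$$
Split the distances counted by $m_j$ into $O(\log S)$ dyadic ranges. By Lemma \ref{finite} there is an integer $0\le s=O(\log S)$ such that the probabilities
$$q_j=\PP\big(2^{-j-s-1}<|U-U^{(j)}|\le2^{-j-s}\big)$$
satisfy $\sum_jq_j\gg\vartheta hn/\log^2S$.

For each $j$ there are at least $S/(2r)$ multiples $t$ of $r$ with $\rho/2<2^{-j-s}\beta^{-t}\le\rho$, and each $t$ arises from at most one $j=j(t)$. So in one of the $n/r$ possible residue classes modulo $n$, these $t$ satisfy
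$$\sum_tq_{j(t)}\ge\frac S{2n}\sum_jq_j\ge\vartheta^2.$$
The corresponding windows $(t-n,t]$ are disjoint and lie in $[t_0-nS^2,t_0-\vartheta n/4]$. For large $i$, each contributes an independent copy of $\beta^{-t}U$ to $\Pi$.

Do this for $n=r\lceil S\rceil^{3k}$ with $1\le k\le\lceil2\vartheta^{-44}\rceil$. These $n$ satisfy the hypotheses of Lemma \ref{finite}, and all the windows are disjoint. Realise the contribution of each window as a fair choice from a copy of $\beta^{-t}(U,U^{(j(t))})$. Call the window a hit if the event defining $q_{j(t)}$ occurs. Hits are independent and their expected number is at least $2V$, so there are at least $V$ with probability $1-O(1/V)$.

On this event, condition on everything except the fair choices at the hits. Then $\Pi$ is a constant plus at least $V$ independent terms $\pm d$ with $\rho/8<d\le\rho/2$. Its standard deviation is $\sigma\ge\rho\sqrt V/8$. The sum in the statement is $O(2^{-i}/\sigma)$ for a Gaussian of this variance. Apply the Berry--Esseen theorem to each $R^\pm$ within $V^{1/12}\sigma$ of the mean, and Chebyshev's inequality to the rest. For the conditional law the sum is then
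$$O\big(2^{-i}/\sigma+V^{1/12}2^i\rho+V^{-1/6}\big)=O(\vartheta^7).$$
Averaging proves the lemma.
\end{proof}

Let $J_0=[3,5]$ and $J=[2,6]$. The \emph{standard rule} chooses the digit $1$ at the point $y$ exactly when $\beta y\ge5$. It shows that $J_0$ is a trap. Started in $J$, it keeps the orbit $(y_i)$ in $J$. Summing the identities $w_i=\beta y_{i-1}-y_i$ shows that the long words it produces have $f_1\le7h$.

\begin{lemma}\label{cover}
For arbitrarily large $\ell$, each $x\in J$ outside a set of measure at most $\vartheta$ is sent into $J_0$ by a word of length $\ell$ with $f_1\le(1+\vartheta)p$.
\end{lemma}

\begin{proof}
We couple $\Pi$ with a uniform point $X\in[2,6)$ one digit at a time, in the manner of Marton \cite{Mar}, and pay for the differences at the reserved positions. Put $L=\lceil\vartheta^{-3}\rceil$ and $b=2^L$. For $t\ge0$ consider the terms $b^t\beta^{-i}\in[1/b,1)$ with $r\mid i$. They form a geometric progression of ratio $1-O(S^{-1/2})$. Apply the greedy algorithm to any $z\in[0,6]$. After an initial run of $O(1)$ consecutive terms, each term chosen multiplies the remainder by $O(S^{-1/2})$. This gives a \emph{long sum} of $O(L)$ distinct terms in $[z-2/b,z]$, and a \emph{short sum} of $O(1)$ distinct terms in $[z-O(S^{-1/2}),z]$.

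We construct such sums $s_0,s_1,\ldots$ together with the base $b$ digits of $X$ and $\Pi$, so that
$$E_t:=\lfloor b^tX\rfloor-\lfloor b^t\Pi\rfloor-\sum_{i<t}b^{t-i}s_i\in[2,5].$$
This holds for $t=0$. If $x',y'$ are the next digits of $X,\Pi$, then $E_{t+1}=b(E_t-s_t)+x'-y'$. Let $s'$ be the short sum for $z=E_t-3/b$, and let $k=\lfloor b(z-s')\rfloor=O(bS^{-1/2})$. Draw $x'$ uniformly, and $y'$ from its conditional law given $\lfloor b^t\Pi\rfloor$, coupled so as to maximise the probability that $y'=x'+k$. If this equality holds, put $s_t=s'$. Otherwise let $s_t$ be the long sum for $E_t+(x'-y'-3)/b$. In both cases $E_{t+1}\in[3,5]$.

By Lemma \ref{flat} at $L$ consecutive scales, for large $t$ the long sum is used with probability $O(L\vartheta^6+S^{-1/2})=O(1/L)$. So the expected number of terms in $s_t$ is $O(1)$.

Draw $(a_i)$ from its conditional law given $\Pi$. For large $t$ let $\ell=\lfloor tLS\log2\rfloor$. Let $w$ be $a_1\ldots a_\ell$ with ones placed at the reserved positions used in $s_0,\ldots,s_{t-1}$. These ones have expected density $O(\vartheta^3h)=O(\vartheta^3p\log S)$. By Markov's inequality and the law of large numbers, $f_1(w)\le(1+\vartheta/2)p$ with probability at least $1-\vartheta/4$. Moreover
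$$T_wX=\beta^\ell b^{-t}\big(E_t+\{b^tX\}-\{b^t\Pi\}\big)+\sum_{i>\ell}a_i\beta^{\ell-i}\in\Big[\frac12,\;6+\frac1{\beta-1}-\frac1{\beta^r-1}\Big].$$
This is a fixed compact subset of $I^\circ$, so a suffix of fixed length brings us into $J_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
Put $p_*=(1+\vartheta)p+35\vartheta h$. By concavity, $\varphi(p_*)\le\varphi(p)p_*/p=(1+O(\vartheta\log S))h$, which is small enough.

Take a large $\ell$ from Lemma \ref{cover}, and cut $J$ into $\lceil4\beta^\ell\rceil$ equal cells. To each cell containing a non-exceptional point assign the word of one such point. The other cells are \emph{bad}, and there are at most $2\vartheta\beta^\ell$ of them. To a bad cell assign the standard word of length $\ell$ of one of its points. Applying the assigned words defines a piecewise affine map $F:J\to J$ of slope $\beta^\ell$.

The image of a cell meets at most $\beta^\ell+2$ cells. So the sum of $2^{\#\{\text{visits to bad cells}\}}$ over all itineraries of length $n$ is at most
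$$10\beta^\ell(\beta^\ell+2+2\vartheta\beta^\ell)^{n-1}\le10\beta^{\ell n}e^{3\vartheta n}.$$
Each itinerary is followed by an interval of length at most $\beta^{-\ell n}$. Since $5\log2>3$, the measure of the points making more than $5\vartheta n$ such visits tends to $0$. Let $W_n(x)$ be the word read in $n$ iterations from $x$. We have shown that
\begin{equation}\label{typical}
|\{x\in J:f_1(W_n(x))>p_*\}|\to0.
\end{equation}

\noindent\textbf{Case 1. $\beta$ is not a Salem number.}
Then $\beta$ is branching by Lemma \ref{branch}, and Proposition \ref{all} completes the proof.
\smallskip

\noindent\textbf{Case 2. $\beta$ is a Salem number.}
Constants may now depend on $\beta$. The other conjugates of $\beta$ are $1/\beta$ and pairs $\zeta_j,\overline{\zeta_j}$, $1\le j\le m$, on the unit circle. The $\zeta_j$ are multiplicatively independent \cite[Chapter III]{Salem}. Put $C(w)=(\sum_iw_i\zeta_j^{-i})_{j\le m}\in\mathbb C^m$. We shall run many orbits, keeping $C$ near a different target for each, and show by counting lattice points that few of them lie in a small set at any one time. We need three facts.
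\smallskip

(a) \emph{For each $\epsilon>0$, the measure of $\{x\in J:|C(W_n(x))|>\epsilon n\}$ tends to $0$.}

A coordinate of $C(W_n(x))$ has the form $\sum_{k<n}\omega^kg(F^kx)$, where $g$ is a step function and $\omega=\zeta_j^{-\ell}$ is not a root of unity. By Hofbauer and Keller \cite[Theorem 1]{HK}, the transfer operator $P$ of $F$ on functions of bounded variation satisfies $P^k=\sum_i\lambda_i^k\Phi_i+\Psi^k$ for $k\ge1$. Here the sum is finite, the $\lambda_i$ are roots of unity, the $\Phi_i$ are bounded projections, and $\Psi$ has spectral radius less than $1$. So the operators $P^k$ and $\sum_{i\le k}\omega^iP^i$ are uniformly bounded. Since
$$\int(g\circ F^{k+i})\,\overline{g\circ F^k}=\int g\,P^i(\overline g\,P^k1),$$
our coordinate has second moment $O(n)$. This proves (a).
\smallskip

(b) \emph{There are $L,R$ such that, if $T_wx\in J$ and $q\in\mathbb C^m$, some word $w'$ of length $L$ satisfies $T_{ww'}x\in J$ and $|C(ww')-q|\le\max\{|C(w)-q|-\frac12,R\}$.}

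We call $w'$ a \emph{control word}. The difference $C(ww')-C(w)$ is a unitary image of $C(w')$ and is bounded in terms of $L$. So it suffices to find, for each $y\in J$ and unit vector $v\in\mathbb C^m$, a word $w'$ of length $L$ with $T_{w'}y\in J$ and $\sum_iw'_ig(i)\ge1$, where $g(i)=\operatorname{Re}\sum_jv_j\zeta_j^{-i}$.

By multiplicative independence, the means of $g$, $g^2$ and $g^4$ over even $i\le L$ converge, uniformly in $v$, to $0$, $\frac12$ and a number at most $\frac34$. The same holds for odd $i$. By H\"older's inequality, the mean of $\max\{g,0\}$ over even $i\leq L$ exceeds $0.2$ for large $L$. Let $u$ have ones at the even $i\in(L_0,L]$ with $g(i)>0$, where $L_0$ is fixed so that $\pi(u)\le1$. Let $u'$ be obtained from the point $y-\pi(u)$ by using the standard rule at odd positions and $0$ at even positions. For large $L$, the word $w'=u+u'$ sends $y$ into $J$, and $u'$ has at most $8hL$ ones. The Cauchy--Schwarz inequality gives $\sum w'_ig(i)\ge0.09L-\sqrt{8h}\,L\ge1$.
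\smallskip

(c) \emph{Let $E$ be an interval of length $\delta\in(0,1]$, and let $Q\ge Q_0(\delta)$. For any $x$ and $t$, the words $w$ of length $t$ with $T_wx\in E$ and $|C(w)|\le2Q$ give $O(\delta Q^{2m})$ distinct values $C(w)$.}

The conjugate embeddings make $\mathbb Z[\beta]$ a lattice in $\mathbb R^2\times\mathbb C^m$. Write $z'$ for the conjugate of $z$ under $\beta\mapsto1/\beta$. The numbers $z=\beta^t\pi(w)$ lie in an interval of length $\delta$, have $0\le z'\le\beta/(\beta-1)$, and have $\mathbb C^m$-component of norm at most $2Q$. Minkowski's theorem gives a non-zero $z_0\in\mathbb Z[\beta]$ with $|z_0|,|z_0'|\le\delta$. Multiplying by $\pm\beta^k$, we may assume instead that $\delta<z_0\le2\delta$ and $|z_0'|\le\delta$. The lattice points $z+kz_0$, for $0\le k\le1/\delta$, are then distinct. For large $Q$ they lie in the product of a rectangle of bounded size and a ball of radius $3Q$, which contains $O(Q^{2m})$ lattice points. This proves (c).
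\smallskip

Fix $x\in J$ and $\epsilon>0$. By \eqref{typical} and (a), there is a multiple $n\geq1/\epsilon$ of $L$ such that $f_1(W_n(y))\le p_*$ and $|C(W_n(y))|\le\epsilon n$ for all $y\in J\setminus E$, where $E$ is a finite union of non-degenerate intervals of total length at most $\epsilon$. For large $Q$ choose $\gg Q^{2m}$ targets $q\in\mathbb C^m$, of norm at most $Q$ and at mutual distances at least $3R$. For each target, start from $x$ and apply $\lceil2Q\rceil$ control words, so that $|C(w)-q|\le R$.

Then proceed in rounds. If the current point $y$ is outside $E$, append $W_n(y)$ and $\lceil2\epsilon n\rceil$ control words. Otherwise append control words of the same total length. At the start of each round all the words have equal length, send $x$ into $J$, and have $C(w)$ within $R$ of their targets. In particular the values $C(w)$ are distinct. By (c), only a proportion $O(\epsilon)$ of the current points lie in $E$. So for every $N$, some target has its point in $E$ at the start of only $O(\epsilon N)$ of the first $N$ rounds. For large $N$ its word has $f_1\le p_*+O(\epsilon)$. Hence $\{f_1\le p_*\}$ is attainable.
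\end{proof}

\section{Applications to biased Bernoulli convolutions}

For $\mathbf q\in\Delta_M$ with positive entries, let $\mu_{\mathbf q}$ be the law of $\sum a_i\beta^{-i}$ when the digits are independent with law $\mathbf q$. Baker \cite[Proposition 5.1]{Baker} showed that its upper local dimension satisfies $\overline d_{\mu_{\mathbf q}}(x)\le-\sum p_k\log q_k/\log\beta$ for every $\p\in\Delta_{M,\beta}(x)$. Theorem \ref{main} therefore gives the following bound.

\begin{corollary}
If $\beta\in(1,\mathcal G(M))$ has no exact overlaps, then for every $x\in I^\circ$,
$$\overline d_{\mu_{\mathbf q}}(x)\le\min\Big\{-\sum_{k=0}^M\frac{p_k\log q_k}{\log\beta}:H(\p)\ge\log\beta\Big\}.$$
\end{corollary}

For $M=2$, $\beta=1.28$ and $\mathbf q=(0.8,0.15,0.05)$, the bound obtained in \cite{Baker} is $2.034\ldots$. This base has no exact overlaps, and the choice $\p=(0.94,0.05,0.01)$ lowers the bound to $1.356$.

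\end{document}
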